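# A short proof of the Brubaker–Friedberg formula for Whittaker coefficients of metaplectic Eisenstein series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brubaker and Friedberg expressed the Whittaker coefficients of a metaplectic Eisenstein series, induced from a cominuscule maximal parabolic subgroup, as Dirichlet series of explicit exponential sums. We give a shorter proof in the same generality. A single induction on the height of roots yields the coset representatives, their moduli and the phase of the exponential sum.

## 1. Introduction

**Previous results.** Kubota [Ku] showed that the Whittaker coefficients of rank one metaplectic Eisenstein series are Dirichlet series of Gauss sums. Borel Eisenstein series were treated by Brubaker, Bump and Friedberg in type A [BBF], and by Friedberg and Zhang for odd orthogonal groups [FZ]. Chen [C] computed the first Whittaker coefficient of the Borel series in all types, under a hypothesis on the dual root datum.

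For cominuscule parabolics and arbitrary inducing data, the result is the main theorem of Brubaker and Friedberg [BF, Theorem 4.1]. I know of no other proof in this generality. They represent cosets by products of embedded $SL_2$ matrices and make three separate computations with the Chevalley commutator relations:

1. A rewriting algorithm, which terminates by a convexity lemma, produces the representatives [BF, 5.1–5.3].
2. A second computation finds their moduli. It uses a positivity lemma checked type by type from Littelmann's classification of braidless weights [BF, 5.5–5.8].
3. A third computation finds the phase [BF, 5.9], which is simplified in [BF, 6.3–6.4].

Some of these intermediate statements also cover parabolics outside the scope of their main theorem.

**What is new.** The formula is theirs; the contribution here is the proof. All three computations are replaced by one induction, Lemma 2. We sort the roots by height. At height $i$ we regrade the Lie algebra so that the new factor has degree $0$ and everything it must pass has negative degree. The inductive step is then a single conjugation. The resulting change of coordinates is unitriangular, so counting double cosets amounts to writing fractions in lowest terms. The phase is read off in degree $-1$.

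No result of [BF] is used. Beyond standard structure theory, we need only the defining properties of the cover and, for the second formula, archimedean uniqueness of Whittaker functionals.

**Borrowed ideas.** The representatives, the test vectors and the outline of the unfolding come from [BF]. Related rank one factorizations appear in [DR] and [Pi], and McNamara [Mc] uses a triangular change of variables over local fields. The invariants in Lemma 3 are modelled on Kamnitzer's description of Lusztig data [Ka].

## 2. Statement

### The group

Let $F$ be a totally complex number field containing the $2n$-th roots of unity. Let $S$ be a finite set of places containing the archimedean places, those ramified over $\mathbb Q$ and those dividing $n$. Assume that the ring $\mathfrak o$ of $S$-integers is principal. Put $F_S=\prod_{\nu\in S}F_\nu$, and fix a character $\psi_0$ of $F_S$ for which $\mathfrak o$ is its own annihilator.

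Let $G$ be split, connected and reductive, with Borel subgroup $TU$ and opposite unipotent group $\bar U$. For a positive root $\gamma$, let $\iota_\gamma:SL_2\to G$ be the root homomorphism, with root elements $e_{\pm\gamma}(x)=\exp(xE_{\pm\gamma})$.

Let $P=MN$ be the standard maximal parabolic omitting the simple root $\alpha$, and let $\delta$ be its modular character. We assume that $P$ is *cominuscule*: the coefficient $\epsilon(\gamma)$ of $\alpha$ in every root $\gamma$ is $0$ or $\pm1$. A sum of two roots of $N$ is then never a root. Hence $N$ and its opposite $\bar N$ are abelian, and $\langle\gamma,\gamma'^\vee\rangle\ge0$ for all roots $\gamma,\gamma'$ of $N$. Put $V=M\cap\bar U$, so that $\bar U=V\bar N$.

Represent the long Weyl elements of $G$ and $M$ by $w_0\in G(\mathfrak o)$ and $w_M\in M(\mathfrak o)$, and write $w_0=w_Mw^P$. List the roots $\gamma_1,\dots,\gamma_\ell$ of $N$ in any order such that
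$$\gamma_j-\gamma_k\text{ is a positive root}\ \Longrightarrow\ j<k.\tag{1}$$
The orders in [BF] come from reduced words for $w^P$. They satisfy (1), because the positive roots of $M$ together with $\gamma_1,\dots,\gamma_k$ form an inversion set, which is closed under addition. Condition (1) forces $\gamma_\ell=\alpha$, since any other root of $N$ is a root of $N$ plus a positive root of $M$.

### The cover

Let $\tilde G$ be the $n$-fold metaplectic cover of $G(F_S)$ attached to a Weyl-invariant quadratic form $Q$. We use the following standard properties of it and of the corresponding local and adelic covers [Ma], [BD], [MW, Appendix I].

**(C1)** The cover splits uniquely over each unipotent algebraic subgroup. We identify unipotent elements with their lifts. By uniqueness, this identification respects conjugation.

**(C2)** In the cover, put $w_\gamma(x)=e_\gamma(x)e_{-\gamma}(-x^{-1})e_\gamma(x)$ and $h_\gamma(x)=w_\gamma(x)w_\gamma(1)^{-1}$. At each place $\nu$,
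$$h_\gamma(x)h_\gamma(y)=(x,y)_\nu^{Q(\gamma^\vee)}h_\gamma(xy).$$
We normalize the Hilbert symbol so that, for coprime $c,d\in\mathfrak o$, the power residue symbol is $\left(\frac cd\right)=\prod_{\nu\notin S,\ \nu\mid d}(d,c)_\nu$. This normalization gives the Kubota symbol $\left(\frac dc\right)^{Q(\gamma^\vee)}$ of [BF]. The opposite one replaces $Q$ by $-Q$.

**(C3)** The adelic cover splits over $G(F)$ and over $\prod_{\nu\notin S}G(\mathfrak o_\nu)$. For $\xi\in G(\mathfrak o)$, the first lift of $\xi$ is its second lift times an element of $\tilde G$. This defines the embedding $G(\mathfrak o)\subset\tilde G$.

All these lifts agree with (C1) on root elements, because the additive groups $F$, $\mathfrak o$ and $\mathfrak o_\nu$ ($\nu\notin S$) are $n$-divisible.

### The Eisenstein series

Let $f$ be a continuous genuine function on $\tilde G$, left invariant under $P(\mathfrak o)$ and $N(F_S)$. Assume that
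$$\mathcal E_f(g)=\sum_{\xi\in P(\mathfrak o)\backslash G(\mathfrak o)}f(\xi g)$$
converges absolutely, locally uniformly in $g$. This includes every section $f_s$ used in [BF], for $\operatorname{Re}s$ large.

Let $\psi$ be a nondegenerate character of $U(F_S)$ that is trivial on $U(\mathfrak o)$. Define a character of $\bar U(F_S)$ by $\theta(y)=\psi(w_0^{-1}yw_0)$. For each simple root $\beta$ we have $\theta(e_{-\beta}(x))=\psi_0(t_\beta x)$ with $0\ne t_\beta\in\mathfrak o$.

Haar measures on unipotent groups give the $\mathfrak o$-points covolume $1$. If a function on $V(F_S)$ is left invariant under a finite index subgroup $\Gamma$ of $V(\mathfrak o)$, we write $\operatorname{Av}$ for its mean over $\Gamma\backslash V(F_S)$. The mean is independent of $\Gamma$ and invariant under right translation. It is also invariant under left translation by $V(F)$, since rational conjugates of $\Gamma$ are commensurable with $\Gamma$. We use the same notation for $U_M=U\cap M$.

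### The exponential sum

For $\mathbf d=(d_1,\dots,d_\ell)\in(\mathfrak o\smallsetminus0)^\ell$, put
$$D_k=d_k\prod_{j>k}d_j^{\langle\gamma_k,\gamma_j^\vee\rangle}\in d_k\mathfrak o,\qquad \tilde{\mathfrak D}=h_{\gamma_1}(d_1^{-1})\cdots h_{\gamma_\ell}(d_\ell^{-1}).$$
Let $\mathfrak D\in T(F)$ be the image of $\tilde{\mathfrak D}$. Call $\mathbf d$ *admissible* if $\theta$ is trivial on $\mathfrak D^{-1}V(\mathfrak o)\mathfrak D$. Equivalently, $t_\beta\prod_kd_k^{-\langle\beta,\gamma_k^\vee\rangle}\in\mathfrak o$ for every simple root $\beta\neq\alpha$.

For each $k$, choose a set $C_k$ of matrices $g_k=\begin{pmatrix}a_k&b_k\\c_k&d_k\end{pmatrix}\in SL_2(\mathfrak o)$, one for each class $c_k\bmod D_k$ that is prime to $d_k$. Put $C(\mathbf d)=\prod_kC_k$. For admissible $\mathbf d$, define
$$H(\mathbf d)=\sum_{C(\mathbf d)}\ \prod_{k}\left(\frac{c_k}{d_k}\right)^{Q(\gamma_k^\vee)}\psi_0\Bigg(t_\alpha\frac{c_\ell}{d_\ell}+\sum_{\substack{j,k\\ \beta=\gamma_j-\gamma_k\text{ simple}}}t_\beta\,\eta_{jk}\,c_jb_k\frac{D_k}{D_j}\Bigg),\tag{2}$$
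where $[E_{-\gamma_j},E_{\gamma_k}]=\eta_{jk}E_{-\beta}$. For other $\mathbf d$ put $H(\mathbf d)=0$. Finally, define $I_f(\mathbf d)$ by
$$\delta(\mathfrak D)^{s+1/2}I_f(\mathbf d)=\int_{\bar N(F_S)}\operatorname{Av}_{v\in V}\Big[f(\tilde{\mathfrak D}v\bar uw_0)\,\overline{\theta(v\bar u)}\Big]\,d\bar u.\tag{3}$$

### The test vectors

The following data, taken from [BF, §3], are needed only for part (b) of the theorem.

Suppose $M=M_1\times M_2$. Let $f_1,f_2$ be forms in irreducible genuine automorphic representations $\pi_1,\pi_2$ of the covers of $M_1,M_2$, spherical at infinity. Their product defines a genuine function $f_{12}$ on the preimage $\tilde M_0$ of a finite index subgroup $M_0\subset M(F_S)$. This subgroup contains $U_M(F_S)$ and $M(F_\infty)$.

Let $\mathbf s$ be a section of the cover, with $\mathbf s(a)\mathbf s(b)=\sigma(a,b)\mathbf s(ab)$. Choose representatives $r$ for $M_0\backslash M(F_S)$ with trivial archimedean components. Let $\Psi:M(F_S)\to\mathbb C$ satisfy $\Psi(m_0r)=\sigma(m_0,r)^{-1}\Psi(r)$ for $m_0\in M_0$, and put
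$$\phi(\tilde m_0\mathbf s(r))=\Psi(r)f_{12}(\tilde m_0)\qquad(\tilde m_0\in\tilde M_0).$$
As in [BF], $\phi$ is assumed left invariant under $M(\mathfrak o)$.

Write $\tilde G=\tilde G_{\rm fin}\times G(F_\infty)$, and let $K_\infty$ be the standard maximal compact subgroup of the second factor. Let $N'=w_0^{-1}\bar Nw_0$, and let $N'(\mathfrak a)$ be its compact open subgroup of level $\mathfrak a$ at the finite places of $S$. The *test vector* is
$$f\big(u\,\tilde m\,(w^Pu')_{\rm fin}\,\kappa\big)=\delta(m)^{s+1/2}\phi(\tilde m)\tag{4}$$
for $u\in N(F_S)$, $\tilde m\in\tilde M$, $u'\in N'(\mathfrak a)$ and $\kappa\in K_\infty$. It is zero elsewhere.

Define $\mathfrak D'$, $\mathfrak D_0\in M_0$, $r$ and $\zeta_{\mathfrak D}\in\mu_n$ by
$$\mathfrak D'=w_M^{-1}\mathfrak Dw_M=\mathfrak D_0r,\qquad w_M^{-1}\tilde{\mathfrak D}w_M=\zeta_{\mathfrak D}\,\mathbf s(\mathfrak D').$$
With $\psi_M(u)=\theta(w_Muw_M^{-1})$, put
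$$W_{\mathbf d}(m)=\operatorname{Av}_{u\in U_M}\Big[f_{12}\big(\mathfrak D'u\mathfrak D'^{-1}\,\mathbf s(\mathfrak D_0)\,m\big)\overline{\psi_M(u)}\Big],\qquad m\in M(F_\infty).$$
Since $\mathfrak D_0$ and $\mathfrak D'$ agree at infinity, $W_{\mathbf d}(um)=\psi_M(u)W_{\mathbf d}(m)$ for $u\in U_M(F_\infty)$. So $W_{\mathbf d}$ is a spherical Whittaker function of $\pi_{1,\infty}\otimes\pi_{2,\infty}$, for a character independent of $\mathbf d$.

An irreducible admissible smooth representation of $M(F_\infty)$ of moderate growth has at most one continuous Whittaker functional for a given nondegenerate character, up to scalars [Sh], [W, Ch. 15]. Hence
$$W_{\mathbf d}=c^\psi_{f_1,f_2}(\mathfrak D)\,W^\circ$$
for one fixed function $W^\circ$. The scalars $c^\psi_{f_1,f_2}(\mathfrak D)$ are the Whittaker coefficients of the inducing data. In the nongeneric case we take both factors to be zero.

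Finally, write $(w^Pu')_\infty\in N(F_\infty)\,m(u')\,K_\infty$ with $m(u')\in M(F_\infty)$, and form the Jacquet integral
$$\mathcal W_{f_1,f_2,s}(1)=\int_{N'(\mathfrak a)\times N'(F_\infty)}\delta(m(u'))^{s+1/2}\,W^\circ(m(u'))\,\overline{\psi(u')}\,du'.$$

### The theorem

**Theorem** (Brubaker–Friedberg).

**(a)** *The sum $H(\mathbf d)$ is independent of the choice of the sets $C_k$, and*
$$\int_{U(\mathfrak o)\backslash U(F_S)}\mathcal E_f(u)\overline{\psi(u)}\,du=\sum_{\mathbf d}H(\mathbf d)\,\delta(\mathfrak D)^{s+1/2}\,I_f(\mathbf d).$$
*The sum is over $\mathbf d\in((\mathfrak o\smallsetminus0)/\mathfrak o^\times)^\ell$, and each term depends only on the ideals $d_k\mathfrak o$.*

**(b)** *For the test vector (4), this equals*
$$\mathcal W_{f_1,f_2,s}(1)\sum_{\mathbf d}H(\mathbf d)\,\delta(\mathfrak D)^{s+1/2}\,\Psi(\mathfrak D')\,\zeta_{\mathfrak D}\,c^\psi_{f_1,f_2}(\mathfrak D).$$

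This is [BF, Theorem 4.1], together with the explicit form of $H$ given in [BF, §§5–6]. Three conventions have been made explicit.

- The substitution $v=w_Muw_M^{-1}$, $\bar u=w_0u'w_0^{-1}$ turns (3) into their integral of $f(\tilde{\mathfrak D}w_Muw^Pu')$. They denote both $N$ and $N'$ by $U^P$.
- Their inner integral over $U_M(\mathfrak o)\backslash U_M(F_S)$ is read as a mean. In general its integrand is periodic only under a finite index subgroup.
- They write $\Psi(\mathfrak D)$ for the value $\Psi(\mathfrak D')$ that their computation produces. The constant coming from $N'(\mathfrak a)$ is included here in $\mathcal W$.

## 3. Factoring a product of $SL_2$ matrices

**Lemma 1.** *Let $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathfrak o)$ with $d\ne0$. Then in $\tilde G$,*
$$\iota_\gamma(g)=\left(\frac cd\right)^{Q(\gamma^\vee)}h_\gamma(d^{-1})\,e_\gamma(bd)\,e_{-\gamma}(c/d).$$

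*Proof.* This is Kubota's rank one computation. The expression $\omega=h_\gamma(d^{-1})e_\gamma(bd)e_{-\gamma}(c/d)$ is a word in rational root elements, with image $\iota_\gamma(g)$. Evaluated in the adelic cover, it is therefore the rational lift of $\iota_\gamma(g)$.

Let $\nu\notin S$. If $\nu\nmid d$, every letter of $\omega$ is integral, so $\omega_\nu$ is the integral lift. If $\nu\mid d$, then $c$ is a unit at $\nu$. Substitute $e_{-\gamma}(c/d)=e_\gamma(d/c)w_\gamma(-d/c)e_\gamma(d/c)$, and use (C2) and $(d,-d)_\nu=1$:
$$\omega_\nu=e_\gamma(a/c)\,h_\gamma(d^{-1})w_\gamma(-d/c)\,e_\gamma(d/c)=(d,c)_\nu^{Q(\gamma^\vee)}\,e_\gamma(a/c)\,w_\gamma(-1/c)\,e_\gamma(d/c).$$
The last word is integral. Multiplying over $\nu\notin S$ and applying (C3) gives the lemma. ∎

**Sorting by height.** Suppose $j\neq k$ and $\gamma_j-\gamma_k$ is not a root. Since $\gamma_j+\gamma_k$ is not a root either, the two roots are orthogonal and their $SL_2$'s commute. By (C1), their root elements commute in the cover too.

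This applies to two roots of equal height. By (1), it also applies to $\gamma_k,\gamma_{k+1}$ whenever $\operatorname{ht}\gamma_k<\operatorname{ht}\gamma_{k+1}$. Exchanging such a pair, along with their data, preserves (1), the moduli, $\tilde{\mathfrak D}$ and $H$. So we assume from now on that
$$\operatorname{ht}\gamma_1\ge\dots\ge\operatorname{ht}\gamma_\ell.$$

**Lemma 2.** *For $x_k,z_k\in F$ there is a factorization in $\tilde G$*
$$e_{\gamma_1}(z_1)e_{-\gamma_1}(x_1)\cdots e_{\gamma_\ell}(z_\ell)e_{-\gamma_\ell}(x_\ell)=u\,v\,\bar u,$$
*with $u\in N(F)$, $v\in V(F)$ and $\bar u=\prod_ke_{-\gamma_k}(y_k)\in\bar N(F)$, such that:*

*(i) $y_\ell=x_\ell$, and $y_k-x_k$ depends only on the $x_j,z_j$ with $j>k$;*

*(ii) for each simple root $\beta\ne\alpha$, the coefficient of $E_{-\beta}$ in $\log v$ is $\sum_{\gamma_j-\gamma_k=\beta}\eta_{jk}x_jz_k$;*

*(iii) if $x_j=z_j=0$ for all $j\le k$, then $u$ involves only the roots $\gamma_j$ with $j>k$.*

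*Proof.* Let $\mathfrak n_i$ and $\bar{\mathfrak n}_i$ be spanned by the $E_{\gamma_k}$ and the $E_{-\gamma_k}$, respectively, with $\operatorname{ht}\gamma_k=i$. Let $\mathfrak v=\operatorname{Lie}V$, and let $\mathfrak v_1\subset\mathfrak v$ be spanned by the $E_{-\beta}$ with $\beta$ simple. Put
$$Z_i=\sum_{\operatorname{ht}\gamma_k=i}z_kE_{\gamma_k},\qquad X_i=\sum_{\operatorname{ht}\gamma_k=i}x_kE_{-\gamma_k}.$$
The factors of height at most $i$ multiply to $\Pi_i=e^{Z_i}e^{X_i}\cdots e^{Z_1}e^{X_1}$. We show by induction that
$$\Pi_i=u_iv_i\bar u_i\quad\text{with}\quad u_i\in e^{Z_i}\exp\mathfrak n_{<i},\quad v_i\in V(F),\quad \bar u_i\in\bar N(F).$$
For $i=1$, take $u_1=e^{Z_1}$, $v_1=1$ and $\bar u_1=e^{X_1}$.

For $i>1$, grade $\operatorname{Lie}G$ by giving the root $\gamma$ the degree $\operatorname{ht}\gamma-i\,\epsilon(\gamma)$. Then $X_i$ has degree $0$, and the part of negative degree is the nilpotent subalgebra
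$$\mathfrak r=\mathfrak n_{<i}\oplus\mathfrak v\oplus\bar{\mathfrak n}_{>i}.$$
So $e^{X_i}$ normalizes the group $\exp\mathfrak r$, which contains $u_{i-1}v_{i-1}$. This group is the product of its root subgroups in any order [Bo, 14.4]. We may therefore write
$$e^{X_i}\,u_{i-1}v_{i-1}\,e^{-X_i}=u'\,v_i\,\bar u',\qquad u'\in\exp\mathfrak n_{<i},\quad v_i\in V(F),\quad\bar u'\in\exp\bar{\mathfrak n}_{>i}.\tag{5}$$
By (C1), this identity holds in the cover. Setting
$$u_i=e^{Z_i}u',\qquad\bar u_i=\bar u'\,e^{X_i}\,\bar u_{i-1}$$
completes the induction. The form of $u_i$, for $i=\operatorname{ht}\gamma_{k+1}$, gives (iii).

Since $\bar N$ is abelian, step $i$ adds $x_k$ to each coordinate $y_k$ of height $i$. Otherwise it changes only coordinates of greater height, by quantities depending on variables of height at most $i$. This gives (i).

The degree $-1$ part of $\mathfrak r$ is $\mathfrak n_{i-1}\oplus\mathfrak v_1\oplus\bar{\mathfrak n}_{i+1}$. Taking the degree $-1$ part of the logarithm is a homomorphism on $\exp\mathfrak r$, since brackets have degree at most $-2$. Let $\mu_i$ be the $\mathfrak v_1$-component of $\log v_i$. This homomorphism sends the left side of (5) to $e^{\operatorname{ad}X_i}(Z_{i-1}+\mu_{i-1})$. As $\operatorname{ad}X_i$ lowers $\epsilon$ by one, comparing $\mathfrak v_1$-components gives
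$$\mu_i=\mu_{i-1}+[X_i,Z_{i-1}].$$
Summing over $i$ gives (ii). ∎

Now let $g_1,\dots,g_\ell\in SL_2(\mathfrak o)$ have all $d_k\neq0$. Put
$$\xi=\iota_{\gamma_1}(g_1)\cdots\iota_{\gamma_\ell}(g_\ell),\qquad\chi=\prod_k\left(\frac{c_k}{d_k}\right)^{Q(\gamma_k^\vee)},\qquad\tau_k=\prod_{j>k}\gamma_j^\vee(d_j^{-1}).$$
Apply Lemma 1 to each factor of $\xi$ and move the torus elements to the left, keeping their order. Since $\gamma_k(\tau_k)=d_k/D_k$, we obtain
$$\xi=\chi\,\tilde{\mathfrak D}\prod_{k=1}^\ell e_{\gamma_k}(b_kD_k)\,e_{-\gamma_k}(c_k/D_k)=\chi\,\tilde{\mathfrak D}\,u\,v\,\bar u.\tag{6}$$
Here $u,v,\bar u$ come from Lemma 2 with $z_k=b_kD_k$ and $x_k=c_k/D_k$. By (i) and (ii), the summand in (2) is exactly $\chi\,\theta(v\bar u)$.

## 4. Double cosets

Let $\mathcal X=P(\mathfrak o)\backslash\big(G(\mathfrak o)\cap P(F)\bar N(F)\big)$ be the set of cosets in the open cell. Since $P(F)\cap G(\mathfrak o)=P(\mathfrak o)$, taking the $\bar N$-component embeds $\mathcal X$ in $\bar N(F)$. In particular, $\bar N(\mathfrak o)$ acts freely on $\mathcal X$ on the right.

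**Lemma 3.** *There is a partition of $\mathcal X$ into right $\bar U(\mathfrak o)$-stable sets $\mathcal X_{\mathbf d}$, indexed by $\mathbf d$ modulo units, with the following property. For every choice of $C(\mathbf d)$, the products $\xi$ formed from $C(\mathbf d)$ represent each element of $\mathcal X_{\mathbf d}/\bar N(\mathfrak o)$ exactly once.*

*Proof.* For each $k$, fix representatives $d_k$ modulo units, and choose $C_k$ to depend only on $k$, $d_k$ and $D_k$. Any single prescribed $C(\mathbf d)$ is part of such a system of choices. We claim that the coordinates $y_k$ of $\bar u$ in (6) give a bijection
$$\bigsqcup_{\mathbf d}C(\mathbf d)\longrightarrow(F/\mathfrak o)^\ell=\bar N(F)/\bar N(\mathfrak o).$$

Given a point on the right, solve for $g_\ell,g_{\ell-1},\dots,g_1$ in turn. Once the $g_j$ with $j>k$ are known, so is the nonzero integer $\Delta=D_k/d_k\in\mathfrak o$. By Lemma 2(i), prescribing $y_k$ modulo $\mathfrak o$ then amounts to prescribing $c_k/d_k$ modulo $\Delta\mathfrak o$. All fractions in such a class have the same denominator $d_k$ in lowest terms, and their numerators form one class modulo $d_k\Delta=D_k$. So there is exactly one solution $g_k$, and the claim follows.

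Thus the products $\xi$ represent each element of $\mathcal X/\bar N(\mathfrak o)$ exactly once. Let $\mathcal X_{\mathbf d}$ be the union of the orbits that come from $C(\mathbf d)$. To see that it is $\bar U(\mathfrak o)$-stable and independent of the choices, it suffices to recover the ideals $d_k\mathfrak o$ from the set $V(F)\,\bar u\,\bar U(\mathfrak o)$.

For $0\le k\le\ell$, consider the roots of $V$ together with $-\gamma_1,\dots,-\gamma_k,\gamma_{k+1},\dots,\gamma_\ell$. This set contains one root from each opposite pair, and by (1) it is closed under addition. So it is the set of roots of a Borel subgroup $TV_k$.

Apply (6) with $g_1,\dots,g_k$ replaced by the identity. By Lemma 2(i), the coordinates $y_j$ with $j>k$ do not change. With Lemma 2(iii), this gives
$$\iota_{\gamma_{k+1}}(g_{k+1})\cdots\iota_{\gamma_\ell}(g_\ell)\in\tau_kV_k(F)\,\bar u\qquad\text{in }G(F).$$
So $\tau_kV_k(F)\bar u$ meets $G(\mathfrak o)$. This property determines $\tau_k$ modulo $T(\mathfrak o)$, because $(TV_k)(F)\cap G(\mathfrak o)=T(\mathfrak o)V_k(\mathfrak o)$. Since $V\subset V_k$, the property is unchanged when $\bar u$ is replaced by any element of $V(F)\bar u\bar U(\mathfrak o)$. Finally, $d_k^2=\gamma_k(\tau_k\tau_{k-1}^{-1})$, so the ideal $d_k\mathfrak o$ is determined. ∎

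## 5. Proof of the theorem

### Independence of choices

Let $\mathbf d$ be admissible. By Lemma 3, the products formed from two choices of $C(\mathbf d)$ are paired by relations $\xi'=p\,\xi\,\bar u_0$, with $p\in P(\mathfrak o)$ and $\bar u_0\in\bar N(\mathfrak o)$. Comparing the factorizations (6) gives $\bar u'=\bar u\bar u_0$ and
$$p=\chi'\chi^{-1}\cdot\tilde{\mathfrak D}\,(u'v'v^{-1}u^{-1})\,\tilde{\mathfrak D}^{-1}.$$
So $p$ lies in $(NV)(\mathfrak o)$, on which the lifts (C1) and (C3) agree. Hence $\chi'=\chi$. Taking Levi components gives $v'v^{-1}\in\mathfrak D^{-1}V(\mathfrak o)\mathfrak D$, so $\theta(v'\bar u')=\theta(v\bar u)$ by admissibility. Paired terms of (2) are therefore equal.

### Unfolding

Since $\mathcal E_f$ is left invariant under $w_0$, the Whittaker coefficient equals
$$\int_{\bar U(\mathfrak o)\backslash\bar U(F_S)}\mathcal E_f(yw_0)\,\overline{\theta(y)}\,dy.$$
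The domain is compact. Every interchange of sums and integrals below is justified by making the same computation with absolute values.

*Cosets outside the open cell contribute zero.* Let $\xi\in P(F)w\bar U(F)$, with $w$ not in the Weyl group of $M$. Then $w^{-1}Pw$ does not contain $TU$, so $-w\beta$ is a root of $N$ for some simple root $\beta$. Thus $A=\bar U\cap\xi^{-1}N\xi$ contains a $\bar U(F)$-conjugate of the root group of $-\beta$, and $\theta$ is nontrivial on $A(F_S)$.

The $\bar U(\mathfrak o)$-orbit of $P(\mathfrak o)\xi$ contributes
$$\int_{\Gamma\backslash\bar U(F_S)}f(\xi yw_0)\overline{\theta(y)}\,dy,\qquad\Gamma=\bar U(\mathfrak o)\cap\xi^{-1}P(\mathfrak o)\xi.$$
The group $\Gamma$ normalizes $A(F_S)$ and meets it in a cocompact lattice. The function $y\mapsto f(\xi yw_0)$ is left invariant under $A(F_S)$. Integrating first over $(\Gamma\cap A(F_S))\backslash A(F_S)$ therefore gives zero.

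*The open cell.* By Lemma 3, each $\mathcal X_{\mathbf d}$ may be integrated separately. Unfolding the free action of $\bar N(\mathfrak o)$ shows that its contribution is
$$\operatorname{Av}_{v_1\in V}\ \sum_{C(\mathbf d)}\int_{\bar N(F_S)}f(\xi\,\bar u_1v_1w_0)\,\overline{\theta(\bar u_1v_1)}\,d\bar u_1.\tag{7}$$
Put
$$J(v_1)=\int_{\bar N(F_S)}f(\tilde{\mathfrak D}v_1\bar u_1w_0)\,\overline{\theta(v_1\bar u_1)}\,d\bar u_1.$$
For $a\in\mathfrak D^{-1}V(\mathfrak o)\mathfrak D$ we have $J(av_1)=\overline{\theta(a)}J(v_1)$. So $J$ is invariant under a finite index subgroup of $V(\mathfrak o)$, and $\operatorname{Av}J=0$ unless $\mathbf d$ is admissible. By (3), $\operatorname{Av}J=\delta(\mathfrak D)^{s+1/2}I_f(\mathbf d)$.

Insert $\xi=\chi\tilde{\mathfrak D}uv\bar u$ into (7). The factor $u$ drops out, by left invariance of $f$ under $N(F_S)$. Since $\bar N$ is normal in $\bar U$, a measure-preserving change of $\bar u_1$ turns the inner integral into $\chi\,\theta(v\bar u)\,J(vv_1)$. The mean is invariant under left translation by $v\in V(F)$. So (7) equals
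$$\Big(\sum_{C(\mathbf d)}\chi\,\theta(v\bar u)\Big)\operatorname{Av}J=H(\mathbf d)\,\delta(\mathfrak D)^{s+1/2}I_f(\mathbf d).$$
Summing over $\mathbf d$ proves (a).

### The test vector

In (3), substitute $v=w_Muw_M^{-1}$ and $\bar u=w_0u'w_0^{-1}$. Then (4) gives
$$I_f(\mathbf d)=\int_{N'(\mathfrak a)\times N'(F_\infty)}\delta(m(u'))^{s+1/2}\operatorname{Av}_{u\in U_M}\Big[\phi\big(\tilde{\mathfrak D}w_Mu\,m(u')\big)\overline{\psi_M(u)}\Big]\,\overline{\psi(u')}\,du'.$$
Every $m\in M(F_\infty)$ commutes with $\mathbf s(r)$, so
$$\tilde{\mathfrak D}w_Mu\,m=\zeta_{\mathfrak D}\,\sigma(\mathfrak D_0,r)^{-1}\;w_M\cdot\big(\mathfrak D'u\mathfrak D'^{-1}\,\mathbf s(\mathfrak D_0)\,m\big)\cdot\mathbf s(r).$$
The middle factor lies in $\tilde M_0$, the function $\phi$ is left invariant under $w_M$, and $\sigma(\mathfrak D_0,r)^{-1}\Psi(r)=\Psi(\mathfrak D')$. The mean is therefore $\zeta_{\mathfrak D}\Psi(\mathfrak D')W_{\mathbf d}(m(u'))$. Hence
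$$I_f(\mathbf d)=\zeta_{\mathfrak D}\,\Psi(\mathfrak D')\,c^\psi_{f_1,f_2}(\mathfrak D)\,\mathcal W_{f_1,f_2,s}(1),$$
and (b) follows from (a). ∎

## 6. An example

Take $G=GL_4$ and $M=GL_2\times GL_2$, with $\gamma_1,\dots,\gamma_4$ at the matrix positions $(1,4),(2,4),(1,3),(2,3)$. Then
$$(D_1,D_2,D_3,D_4)=(d_1d_2d_3,\ d_2d_4,\ d_3d_4,\ d_4).$$
The relevant brackets are $[E_{41},E_{24}]=[E_{31},E_{23}]=-E_{21}$ and $[E_{41},E_{13}]=[E_{42},E_{23}]=E_{43}$. So the argument of $\psi_0$ in (2) is
$$-t_1\Big(\frac{b_2c_1d_4}{d_1d_3}+\frac{b_4c_3}{d_3}\Big)+t_2\frac{c_4}{d_4}+t_3\Big(\frac{b_3c_1d_4}{d_1d_2}+\frac{b_4c_2}{d_2}\Big).$$
The moduli and the phase agree with those in [BF, §7].
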